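\documentclass{article}

\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[leqno,intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\numberwithin{equation}{section}
\newcommand*{\e}[1]{\text{\rm e}^{#1}}
\newcommand*{\om}{\omega}
\newcommand*{\ze}{\zeta}
\newcommand*{\de}{\delta}
\newcommand*{\vp}{\varphi}
\newcommand*{\vr}{\varrho}
\newcommand*{\te}{\theta}
\newcommand*{\be}{\beta}
\newcommand*{\si}{\sigma}
\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\ac}{\mathfrak a}
\newcommand*{\bc}{\mathfrak b}
\newcommand*{\Ev}{{\bf E}}
\newcommand*{\un}[1]{\underline{#1}}
\newcommand*{\di}{\,\text{\rm d}}

\begin{document}

\title{Zero range shocks walk for a simple reason}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 \dots which can be seen on a single bond. Bal\'azs, Duffy and Pantelli determined all attractive nearest neighbour zero range processes that have a random walking product shock measure, and described how several such shocks interact. We give a short, self-contained proof of both theorems. Three indicator test functions show that their conditions are necessary. One telescoping identity shows that they are sufficient, for all the models and any number of shocks at once. We also extend their verification of the Rankine-Hugoniot velocity from two shocks to any finite number.
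\end{abstract}

\section{Introduction}

On large scales the density of an attractive asymmetric particle system follows a conservation law (see Rezakhanlou \cite{hl}), and solutions of such laws form shocks. The shape and the motion of a shock on the lattice itself are known exactly in only a few cases, which we first recall.

Derrida, Lebowitz and Speer \cite{dls} looked at a shock of the asymmetric simple exclusion process (ASEP) from the position of a \emph{second class particle}. For special pairs of densities, they found a product stationary distribution. The same happens in the exponential bricklayers process, by Bal\'azs \cite{valak}. Belitsky and Sch\"utz \cite{qse} showed that at these densities a product shock measure of ASEP turns into a mixture of its own translates, weighted by the law of a simple random walk. This is what is meant by a \emph{random walking shock}. The bricklayers version is in \cite{sokvalak}. Bal\'azs, Farkas, Kov\'acs and R\'akos \cite{rwshscp} joined the two pictures by placing the second class particle in the walking shock.

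Bal\'azs, Duffy and Pantelli \cite{bdp} then classified the zero range processes with this property. Apart from independent walkers, these are the totally asymmetric models whose rate is an exponential function plus a constant. The best known of them is q-zero range (q-TAZRP). The proof starts from the generator computations that \cite{rwshscp} carries out for a general family of models, one for a single shock and one for several. These produce expressions in ratios of marginals, which must be shown to be constant in the bulk. The shock rates are then found from a ratio of partition functions, and matched against boundary terms left over from a finite window. The recent work \cite{bry} on boundaries builds on the same computations. For ASEP there is also an approach by duality, see Belitsky and Sch\"utz \cite{bs18} and Sch\"utz \cite{rev}. Multi-species q-TAZRP has dualities too (Kuan \cite{kuan}), but we know of no second proof of the theorems of \cite{bdp}, by duality or otherwise.

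Here we prove these theorems directly from the definition of the model. The idea is to express everything through $D_i$, the mean change of a test function when one particle is added at site $i$. Under a product measure with parameters $\si_i$, the jumps from $i$ to $i+1$ turn out to contribute
\[
 \text{(one step of a shock)}+\e{\si_i}D_{i+1}-\e{\si_{i-1}}D_i
\]
to the mean of the generator. This is Lemma \ref{lm:bond}, and it comes from three one-line expectations. Since $D_i=0$ at sites the test function does not depend on, summing over $i$ leaves only the steps of the shocks. Thus the computations of \cite{rwshscp} are not needed, no boundary terms arise, no partition function is evaluated, and multiple shocks require no further calculation.

The ingredients are old. Formula \eqref{eq:add} below is the change of variables by which one usually checks stationarity in zero range processes \cite{and,kl}, and for Poisson marginals it is the identity of Chen \cite{chen}. Product measures with site-dependent parameters are familiar from open zero range systems \cite{lms}. Cancellation between neighbouring bonds underlies the matrix product ansatz \cite{dehp} and earlier work on shock measures \cite{qse,kjs,rwshscp,bdp}. In the necessity part, equations \eqref{eq:right} and \eqref{eq:left} are essentially the conditions of \cite{bdp} with the denominators cleared, and we solve them as is done there. We read them off directly from two test functions. A third one rules out zeros of the unknown marginal, by which \cite{bdp} divides.

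As an addition, we show that any finite group of shocks travels with the Rankine-Hugoniot velocity. This was left open in \cite{bdp} for more than two shocks.

Section \ref{sc:zrp} defines the model, Section \ref{sc:rws} contains the statements, and Section \ref{sc:pf} the proofs.

\section{Zero range process}\label{sc:zrp}

The setting is that of \cite{bdp}. A configuration is $\un\om\in I^\Zb$, where $I$ is $\Zb$ or $\Zb^+=\{0,1,2,\dots\}$. The rate function $g:I\to[0,\infty)$ is non-decreasing and non-constant. If $I=\Zb^+$ then $g(0)=0$. All other values of $g$ are positive, as is needed for \eqref{eq:mum} below to be defined. For a fixed $0<p\le1$, site $i$ sends a particle to $i+1$ with rate $pg(\om_i)$ and to $i-1$ with rate $(1-p)g(\om_i)$. We write $\un\de^i$ for the unit vector at site $i$, and $\un\om^{i,k}:=\un\om-\un\de^i+\un\de^k$.

Call $\te$ \emph{admissible} if $\inf g<\e\te<\sup g$. All parameters of measures below are assumed admissible. The marginals of the stationary product distributions are
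\begin{equation}
 \mu^\te(y)=\frac1{Z(\te)}\cdot\frac{\e{\te y}}{g(y)!},\qquad y\in I,\label{eq:mum}
\end{equation}
where $Z(\te)$ normalises, and the factorial is defined on $I$ by $g(0)!=1$ and $g(y+1)!=g(y+1)\cdot g(y)!$. Hence $g(y+1)\mu^\te(y+1)=\e\te\mu^\te(y)$. So, if $\un\om$ has a product distribution with marginal $\mu^\te$ at site $i$, shifting the summation variable at that site gives
\begin{equation}
 \Ev\bigl[g(\om_i)F(\un\om)\bigr]=\e\te\,\Ev F(\un\om+\un\de^i)\label{eq:add}
\end{equation}
whenever the right-hand side converges absolutely. In particular $\Ev g(\om_i)=\e\te$.

The density $\vr(\te):=\sum_yy\mu^\te(y)$ is finite and strictly increasing in $\te$. For $p=1$ the flux is $\e\te$, so the \emph{Rankine-Hugoniot velocity} of a shock between parameters $\te\ne\si$ is
\begin{equation}
 V=\frac{\e\te-\e\si}{\vr(\te)-\vr(\si)}.\label{eq:rhv}
\end{equation}

In the \emph{basic coupling} of two copies $\un\om\le\un\ze$ of the process, $m_i:=\ze_i-\om_i$ counts the second class particles at site $i$, and the particles of $\un\om$ are called first class. We use the coordinates $(\un\om,\un m)$ for the pair. The coupled generator is then $L=\sum_i\bigl(pL_{i,i+1}+(1-p)L_{i,i-1}\bigr)$, with
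\begin{equation}
 \begin{aligned}
  L_{i,k}\vp(\un\om,\un m)&=g(\om_i)\cdot\bigl[\vp(\un\om^{i,k},\un m)-\vp(\un\om,\un m)\bigr]\\
  &\quad+\bigl[g(\om_i+m_i)-g(\om_i)\bigr]\cdot\bigl[\vp(\un\om,\un m^{i,k})-\vp(\un\om,\un m)\bigr].
 \end{aligned}\label{eq:cgen}
\end{equation}
Here and below, terms with zero rate are omitted. A \emph{test function} $\vp$ is bounded and depends on finitely many sites, and $\un\nu(\vp)$ denotes its mean under a distribution $\un\nu$. As in \cite{rwshscp,bdp}, the time derivative $\frac{\di}{\di t}\un\nu S(t)\bigr|_{t=0}$ of the evolving distribution is understood in the sense of test functions, that is, as $\vp\mapsto\un\nu(L\vp)$. The construction of the dynamics, for which see \cite{and,exists}, therefore plays no role.

\section{Random walking shocks}\label{sc:rws}

Fix $\te$, $\si$ and an arbitrary probability distribution $\hat\mu$ on $I$. Under the \emph{shock measure} $\un\nu_j$ we have $\un m=\un\de^j$, and the $\om_i$ are independent with distribution $\mu^\te$ for $i<j$, $\hat\mu$ for $i=j$, and $\mu^\si$ for $i>j$. The \emph{random walking shock property} means that there are constants $P,Q\ge0$ such that
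\begin{equation}
 \un\nu_j(L\vp)=P\cdot\bigl[\un\nu_{j+1}(\vp)-\un\nu_j(\vp)\bigr]+Q\cdot\bigl[\un\nu_{j-1}(\vp)-\un\nu_j(\vp)\bigr]\label{eq:main}
\end{equation}
for every test function $\vp$. By translation invariance the choice of $j$ is immaterial.

\begin{tm}[{\cite[Theorem 3.1]{bdp}}]\label{tm:single}
 Property \eqref{eq:main} holds if and only if $\hat\mu=\mu^\si$ and one of the following applies, with constants $\ac,\be>0$ and $\bc\ge0$.
 \begin{enumerate}
  \item\label{it:iw} $I=\Zb^+$, $g(y)=\ac y$ and $\te=\si$. The rates are $P=p\ac$, $Q=(1-p)\ac$.
  \item\label{it:qzrp} $I=\Zb^+$, $g(y)=\ac(1-\e{-\be y})$, $p=1$ and $\te+\be=\si<\ln\ac$. The rates are $P=(1-\e{-\be})(\ac-\e\si)$, $Q=0$.
  \item\label{it:ezrp} $I=\Zb^+$, $g(y)=\ac(\e{\be y}-1)$, $p=1$ and $\te-\be=\si$. The rates are $P=(\e\be-1)(\e\si+\ac)$, $Q=0$.
  \item\label{it:egzrp} $I=\Zb$, $g(y)=\ac\e{\be y}+\bc$, $p=1$ and $\te-\be=\si>\ln\bc$. The rates are $P=(\e\be-1)(\e\si-\bc)$, $Q=0$.
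 \end{enumerate}
\end{tm}

Case \ref{it:iw} describes independent walkers and has no jump in the density. Case \ref{it:qzrp} is q-TAZRP, and case \ref{it:egzrp} with $\bc=0$ is the model of \cite{rwshscp}. The bounds on $\si$ only express admissibility. With $q:=\e{\te-\si}$, all four cases satisfy
\begin{equation}
 g(y+1)-g(y)=cq^y\qquad(y\in I)\qquad\text{for some }c>0,\label{eq:inc}
\end{equation}
and this lets us treat them together. In case \ref{it:iw} we have $q=1$. In cases \ref{it:qzrp}, \ref{it:ezrp} and \ref{it:egzrp}, respectively,
\begin{equation}
 g(y)=Aq^y+B\qquad\text{with}\qquad(q,A,B)=(\e{-\be},-\ac,\ac),\quad(\e\be,\ac,-\ac),\quad(\e\be,\ac,\bc).\label{eq:AB}
\end{equation}

For multiple shocks, take any $\un m\in(\Zb^+)^\Zb$ and parameters $\un\si=(\si_i)_{i\in\Zb}$ with
\begin{equation}
 \si_{i-1}-\si_i=m_i\ln q\qquad(i\in\Zb).\label{eq:mstep}
\end{equation}
Under $\un\nu=\un\nu^{\un\si,\un m}$ there are $m_i$ second class particles at site $i$, and the $\om_i$ are independent with distributions $\mu^{\si_i}$. If $m_i\ge1$ and $k=i\pm1$, let $\un\nu^{i,k}$ be the measure obtained by replacing $\un m$ with $\un m^{i,k}$ and $\si_i$ with $\si_i+\ln q$. The new parameter lies between $\si_i$ and $\si_{i-1}$, so it is admissible.

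\begin{tm}[{\cite[Theorem 3.2]{bdp}}]\label{tm:multi}
 In the models of cases \ref{it:qzrp}, \ref{it:ezrp} and \ref{it:egzrp}, assume \eqref{eq:mstep}. Then for every test function $\vp$,
 \[
  \un\nu(L\vp)=\sum_{i\in\Zb}P_i\cdot\bigl[\un\nu^{i,i+1}(\vp)-\un\nu(\vp)\bigr],\qquad\text{where}\qquad P_i=(q^{m_i}-1)(\e{\si_i}-B).
 \]
\end{tm}

The step from $\un\nu$ to $\un\nu^{i,i+1}$ preserves \eqref{eq:mstep}. The rates $P_i$ therefore describe a system of interacting walkers, one for each second class particle. Suppose there are $n<\infty$ of them. We label their positions $X_1(t)\le\dots\le X_n(t)$, and keep this order by letting the highest label on a site make the jump. The parameter equals some $\te$ to the left of all walkers, and $\si=\te-n\ln q$ to their right.

\begin{pr}\label{pr:rh}
 In the setting of Theorem \ref{tm:multi}, start $n\ge1$ walkers from any fixed positions. Each of them has the Rankine-Hugoniot velocity \eqref{eq:rhv}. More precisely, $\Ev\bigl(X_\ell(t)-Vt\bigr)^2=O(t)$ as $t\to\infty$, for $1\le\ell\le n$.
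\end{pr}

For $n\le2$ the velocity was identified in \cite[Proposition 3.3]{bdp}.

\section{Proofs}\label{sc:pf}

We begin with the identity for one bond.

\begin{lm}\label{lm:bond}
 Assume \eqref{eq:inc} and \eqref{eq:mstep} for some $q>0$, and let $\Ev$ be expectation under $\un\nu=\un\nu^{\un\si,\un m}$. For a test function $\vp$ put
 \[
  D_i:=\Ev\bigl[\vp(\un\om+\un\de^i,\un m)-\vp(\un\om,\un m)\bigr],\qquad R_i:=\Ev\bigl[g(\om_i+m_i)-g(\om_i)\bigr].
 \]
 Then, for $k=i\pm1$,
 \begin{equation}
  \un\nu(L_{i,k}\vp)=R_i\cdot\bigl[\un\nu^{i,k}(\vp)-\un\nu(\vp)\bigr]+\e{\si_i}D_k-\e{\si_{i-1}}D_i.\label{eq:bond}
 \end{equation}
\end{lm}

\begin{proof}
 The second class jump rate $r(y):=g(y+m_i)-g(y)$ satisfies
 \begin{equation}
  r(y)\mu^{\si_i}(y)=R_i\,\mu^{\si_i+\ln q}(y)\qquad\text{and}\qquad r(y)=R_i+(q^{m_i}-1)\bigl(g(y)-\e{\si_i}\bigr).\label{eq:r}
 \end{equation}
 Indeed, by \eqref{eq:inc}, $r(y)$ is a multiple of $q^y$, and $r$ has the same increments as $(q^{m_i}-1)g$. This gives the first identity up to a constant factor and the second up to an additive constant. The constants are right because $r$ and $g$ have means $R_i$ and $\e{\si_i}$ under $\mu^{\si_i}$.

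 Now take the mean of \eqref{eq:cgen} in three pieces:
 \[
  \begin{aligned}
   \Ev\bigl[g(\om_i)\bigl(\vp(\un\om^{i,k},\un m)-\vp(\un\om,\un m)\bigr)\bigr]&=\e{\si_i}(D_k-D_i),\\
   \Ev\bigl[r(\om_i)\,\vp(\un\om,\un m^{i,k})\bigr]&=R_i\,\un\nu^{i,k}(\vp),\\
   \Ev\bigl[r(\om_i)\,\vp(\un\om,\un m)\bigr]&=R_i\,\un\nu(\vp)+(q^{m_i}-1)\e{\si_i}D_i.
  \end{aligned}
 \]
 The first line is \eqref{eq:add}. The second is the first identity of \eqref{eq:r}. The third is the second identity of \eqref{eq:r}, followed by \eqref{eq:add}. Add the first two lines, subtract the third, and use $q^{m_i}\e{\si_i}=\e{\si_{i-1}}$.
\end{proof}

As $\vp$ depends on finitely many sites, only finitely many $D_i$ are non-zero. For $k=i+1$ the last two terms of \eqref{eq:bond} therefore telescope to zero when we sum over $i$:
\begin{equation}
 \sum_i\un\nu(L_{i,i+1}\vp)=\sum_iR_i\cdot\bigl[\un\nu^{i,i+1}(\vp)-\un\nu(\vp)\bigr].\label{eq:sum}
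\end{equation}
If $q=1$ then all the $\si_i$ are equal, and the same holds with $i-1$ in place of $i+1$.

\begin{proof}[Proof of Theorem \ref{tm:multi}]
 Since $p=1$, the left-hand side of \eqref{eq:sum} is $\un\nu(L\vp)$. By \eqref{eq:AB} we have $g(y+m_i)-g(y)=(q^{m_i}-1)(g(y)-B)$, and taking means gives $R_i=P_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:single}]
 \emph{Sufficiency.} Take $\un m=\un\de^j$, with $\si_i=\te$ for $i<j$ and $\si_i=\si$ for $i\ge j$. Then \eqref{eq:mstep} holds, $\un\nu=\un\nu_j$ and $\un\nu^{j,j+1}=\un\nu_{j+1}$. So cases \ref{it:qzrp}--\ref{it:egzrp} are instances of Theorem \ref{tm:multi}. In case \ref{it:iw} we have $q=1$, $R_j=\ac$ and $\un\nu^{j,j-1}=\un\nu_{j-1}$. Adding \eqref{eq:sum} and its version for left jumps, with weights $p$ and $1-p$, gives \eqref{eq:main}.

 \emph{Necessity.} Assume \eqref{eq:main} with $j=0$. We apply it to the indicators of three events of $\un\nu_0$-probability zero. For such an indicator, $\un\nu_0(L\vp)$ is simply the mean rate of jumping into the event.

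 First, suppose $\hat\mu(y)=0$ for some $y\in I$. The event $\{m_0=1,\ \om_0=y\}$ is entered when a first class particle arrives at or leaves the origin, and it has probability zero under $\un\nu_{\pm1}$ too. Hence, with $\hat\mu=0$ outside $I$,
 \[
  \bigl[p\e\te+(1-p)\e\si\bigr]\hat\mu(y-1)+g(y+1)\hat\mu(y+1)=0.
 \]
 So $\hat\mu$ vanishes at both neighbours of $y$, and by induction everywhere, which is impossible. Thus $\hat\mu>0$ on $I$.

 Next, the events $\{m_1=1,\ \om_0=y,\ \om_1=z\}$ and $\{m_{-1}=1,\ \om_0=y\}$ can only be entered by a jump of the second class particle. They give, for all $y,z\in I$,
 \begin{align}
  p\bigl[g(y+1)-g(y)\bigr]\hat\mu(y)\mu^\si(z)&=P\mu^\te(y)\hat\mu(z),\label{eq:right}\\
  (1-p)\bigl[g(y+1)-g(y)\bigr]\hat\mu(y)&=Q\mu^\si(y).\label{eq:left}
 \end{align}
 Choose $y$ with $g(y+1)>g(y)$. Then \eqref{eq:right} shows that $P>0$ and that the probability distributions $\hat\mu$ and $\mu^\si$ are proportional, hence equal. Since $\mu^\te(y)/\mu^\si(y)$ is a multiple of $q^y$, equation \eqref{eq:right} for general $y$ now becomes \eqref{eq:inc}. In turn \eqref{eq:left} becomes $(1-p)cq^y=Q$ for all $y$, so $p=1$ or $q=1$.

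 It remains to list the solutions of \eqref{eq:inc}. If $q=1$ then $g$ is affine with positive slope. As $g\ge0$, this forces $I=\Zb^+$, and $g(0)=0$ gives case \ref{it:iw}. If $q\ne1$ then $p=1$ and $g(y)=Aq^y+B$ with $A=c/(q-1)$. For $I=\Zb^+$ we get $B=-A$, which is case \ref{it:qzrp} if $q<1$ and case \ref{it:ezrp} if $q>1$. For $I=\Zb$, non-negativity of $g(y)$ as $y\to-\infty$ requires $q>1$ and $B\ge0$, which is case \ref{it:egzrp}. Finally, \eqref{eq:right} and \eqref{eq:left} determine $P$ and $Q$, so these have the values found in the sufficiency part.
\end{proof}

Both theorems are now proved, and we turn to the velocity of a group of shocks. The formula for the density jump and the comparison of neighbouring walkers below follow \cite{bdp}, where the latter is adapted from \cite{sokvalak}. The added step is to weight each walker by its density jump, as conservation of mass suggests. This makes the stationary distribution of the gaps unnecessary.

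\begin{proof}[Proof of Proposition \ref{pr:rh}]
 Put $\te_\ell:=\te-\ell\ln q$ for $0\le\ell\le n$, and $w_\ell:=\vr(\te_{\ell-1})-\vr(\te_\ell)$ for $1\le\ell\le n$. Since $g(y)-B$ is a multiple of $q^y$, we have, as in \eqref{eq:r},
 \[
  (g(y)-B)\mu^{\te_\ell}(y)=(\e{\te_\ell}-B)\mu^{\te_{\ell-1}}(y).
 \]
 Multiply by $y$ and sum. By \eqref{eq:add} the left-hand side gives $\e{\te_\ell}(\vr(\te_\ell)+1)-B\vr(\te_\ell)$, and therefore $(\e{\te_\ell}-B)w_\ell=\e{\te_\ell}$.

 A site that holds exactly the labels $\ell-m+1,\dots,\ell$ has parameter $\te_\ell$, and walker $\ell$ leaves it with rate $(q^m-1)(\e{\te_\ell}-B)$. This site thus contributes $(q^m-1)\e{\te_\ell}=\e{\te_{\ell-m}}-\e{\te_\ell}$ to the drift of $\sum_\ell w_\ell X_\ell$. In every configuration these contributions add up to $\e\te-\e\si=V\sum_\ell w_\ell$. Hence
 \[
  M(t):=\sum_{\ell=1}^nw_\ell\bigl(X_\ell(t)-Vt\bigr)
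 \]
 is a martingale. Its jumps and jump rates are bounded, so $\Ev M(t)^2=O(t)$.

 Consider a gap $G=X_{\ell+1}-X_\ell$. While $G>0$, walker $\ell$ has the highest label on its site, and jumps with rate at least $(q-1)(\e{\te_\ell}-B)$. Walker $\ell+1$ then has the lowest label on its site, so it jumps only when alone, with rate $(q-1)(\e{\te_{\ell+1}}-B)$. The former rate exceeds the latter by $(q-1)^2\e{\te_{\ell+1}}>0$. The drift of $G^2$ is therefore bounded above by a constant, and $\Ev G(t)^2=O(t)$.

 Finally, $\bigl(\vr(\te)-\vr(\si)\bigr)\bigl(X_\ell(t)-Vt\bigr)$ differs from $M(t)$ by a fixed linear combination of the gaps, and $\vr(\te)\ne\vr(\si)$. The claim follows.
\end{proof}

\end{document}
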